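\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\graph}{graph}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\numberwithin{equation}{section}

\title[A short proof of uniqueness at isolated singularities]{A short proof of the uniqueness of the blow-up at isolated singularities for the Alt-Caffarelli functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Engelstein, Spolaor and Velichkov: if one blow-up $b$ of a minimizer of the Alt-Caffarelli functional has an isolated singularity, then the blow-up is unique and the free boundary is a $C^{1,\log}$ graph over that of $b$. The proof rests on the remark that every homogeneous function smoothly close to $b$ is obtained by sliding the level sets of $b$ along $\nabla b$. As a function of the displacement, the Weiss energy is an explicit analytic integral over a fixed domain and the linearized equation is a Robin problem, so Simon's argument applies directly. No epiperimetric inequality and no shape derivatives of eigenvalues are needed. The same proof gives $C^{1,\beta}$ regularity when $b$ is integrable through rotations.
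\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the \emph{uniqueness of the blow-up} and of the \emph{$C^{1,\log}$ regularity of the free boundary} at points where a minimizer of the Alt-Caffarelli functional has a blow-up with an isolated singularity. We begin with the setting. Given an open set $D\subset\R^d$, a nonnegative $u\in H^1(D)$ is a \emph{minimizer} if no compactly supported perturbation lowers the energy
\[
\mathcal E(u):=\int_D|\nabla u|^2\,dx+\big|\{u>0\}\cap D\big|.
\]
By the work of Alt and Caffarelli \cite{AC}, minimizers are weak solutions of
\begin{equation}\label{e:pde}
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }\de\{u>0\}\cap D.
\end{equation}
We always place the free boundary point under study at the origin, and set $u_r(x):=u(rx)/r$. Weiss \cite{We} proved that $W(u_r)$ is nondecreasing in $r$, where
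\[
W(u):=\int_{B_1}|\nabla u|^2\,dx-\int_{\de B_1}u^2\,d\mathcal H^{d-1}+\big|\{u>0\}\cap B_1\big|.
\]
It follows that the \emph{blow-ups}, that is, the limits of $u_{r_j}$ along sequences $r_j\to0$, are $1$-homogeneous minimizers. A blow-up $b$ has an \emph{isolated singularity} if every point of $\de\{b>0\}\setminus\{0\}$ is regular, meaning that $b$ blows up there to a rotation of $x_d^+$. The first non-flat example was found by De Silva and Jerison \cite{DJ}. We prove the following theorem of Engelstein, Spolaor and Velichkov \cite[Theorem 1]{ESV}.

\begin{theo}[Uniqueness and regularity]\label{t:main}
Let $u$ be a minimizer of $\mathcal E$ in $D$, let $0\in\de\{u>0\}\cap D$, and suppose that some blow-up $b$ of $u$ at $0$ has an isolated singularity. Then $u$ has no other blow-up at $0$, and there are $r_0,C>0$ and $\beta=\beta(d,b)>0$ such that
\[
\|u_r-b\|_{L^\infty(\de B_1)}\le C|\log r|^{-\beta}\qquad\text{for }0<r<r_0 .
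\]
Moreover, $\de\{u>0\}\cap B_{r_0}$ is a $C^{1,\log}$ graph over $\de\{b>0\}\cap B_{r_0}$.
\end{theo}

Graphs are taken along spheres, as in \cite{ESV}; see Subsection \ref{ss:notation}. With little extra work we also recover \cite[Theorem 2]{ESV}.

\begin{theo}[The integrable case]\label{t:int}
If in addition $b$ is integrable through rotations (Definition \ref{d:int}), then Theorem \ref{t:main} holds with $r^\beta$ in place of $|\log r|^{-\beta}$ and with $C^{1,\beta}$ in place of $C^{1,\log}$.
\end{theo}

Both theorems come from a \L ojasiewicz-Simon inequality for $W$. Fix $\alpha\in(0,1)$ and set $\Omega:=\{b>0\}\cap\de B_1$. The gradient of $b$ does not vanish on $\overline\Omega$, because $x\cdot\nabla b=b>0$ in $\Omega$ and $|\nabla b|=1$ on $\de\Omega$. So, for a small $1$-homogeneous function $v$, we can define a $1$-homogeneous function $b_v$ by
\begin{equation}\label{e:chart}
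b_v\Big(x-v(x)\frac{\nabla b(x)}{|\nabla b(x)|^2}\Big)=b(x)\quad\text{for }x\in\{b>0\},\qquad b_v=0\ \text{ at all other points}.
\end{equation}
We write $\Omega_v:=\{b_v>0\}\cap\de B_1$.

\begin{theo}[\L ojasiewicz-Simon inequality for the Weiss energy]\label{t:LS}
Let $b$ be a $1$-homogeneous minimizer with an isolated singularity. There are $\theta\in(0,\frac12]$ and $C>0$ such that, whenever $\|v\|_{C^{2,\alpha}(\overline\Omega)}$ is small enough,
\begin{equation}\label{e:LS}
|W(b_v)-W(b)|^{1-\theta}\le C\Big(\|\Delta b_v\|_{C^{0,\alpha}(\Omega_v)}+\big\||\nabla b_v|^2-1\big\|_{C^{1,\alpha}(\de\Omega_v)}\Big).
\end{equation}
If $b$ is integrable through rotations, one can take $\theta=\frac12$.
\end{theo}

Earlier work on Theorem \ref{t:main} follows two lines.

\emph{The proofs by an epiperimetric inequality} construct a competitor with less energy than the homogeneous extension of a given trace. In \cite{ESV} the trace is expanded in the Dirichlet eigenfunctions of its own support. The higher modes are extended harmonically and cut off, and the first mode is moved by a flow of spherical domains. This requires the second shape derivative of the first eigenvalue, its continuity as a quadratic form on $H^{1/2}$, a Lyapunov-Schmidt reduction and a gradient flow. Edelen, Spolaor and Velichkov \cite{EdSV} streamline and extend this construction.

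\emph{The proofs that use only the equation} also apply to non-minimizing solutions. Engelstein, Restrepo and Zhao \cite{ERZ} treat integrable cones by linearization. Carducci and Velichkov \cite{CV} treat all cones with an isolated singularity and all Lipschitz stationary solutions, following the strategy of Simon \cite{Si83}. Since $W$ is not differentiable as a function of the trace, they start from the functional, second variation and reduction of \cite{ESV}, and introduce a reduced gradient. They prove a \L ojasiewicz inequality for it, and then bound it by the radial derivative using a Caccioppoli inequality for moving free boundaries.

\emph{The present proof} is closest to \cite{CV}, whose theorem is more general than Theorem \ref{t:main}. Its outline (a \L ojasiewicz inequality, control by the radial derivative, monotonicity) is the one of \cite{CV} and of Simon's proof for harmonic maps \cite[Chapter 3]{Si96}. The reduction to finite dimensions in Subsection \ref{ss:general} is also Simon's. Our contribution is to carry out this outline in the coordinate \eqref{e:chart}, which removes the machinery specific to the free boundary. The trace is not decomposed, analyticity is read off from a formula, and the gradient of the energy is controlled by the error in the two equations \eqref{e:pde}. The proof of Theorem \ref{t:main} uses only the classical results listed in Subsection \ref{ss:classical}.

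The change of variables \eqref{e:chart} is a global form of the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN}. De Silva and Roquejoffre \cite{DR} used a transform relative to a model solution, in a fixed direction. Encoding a domain and a function in one unknown is also a known device for constructing solutions of overdetermined problems \cite{FMW}. In particular, Jeong \cite{Je} builds non-conical solutions near $b$ by reducing \eqref{e:pde}, through a different parametrization, to a nonlinear Robin problem. The linear Robin problem itself is familiar from the study of stable cones \cite{CJK,JS}.

\subsection{Sketch of the proof and plan of the paper}
Section \ref{s:prel} shows that \eqref{e:chart} describes all homogeneous functions near $b$, and states the properties of the energy in this coordinate. These are checked by direct computation in Appendix \ref{s:app}. In Section \ref{s:LS} we deduce Theorem \ref{t:LS} from the inverse function theorem and the finite dimensional \L ojasiewicz inequality.

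In Section \ref{s:main} we apply \eqref{e:LS} to the $1$-homogeneous extension $z_r$ of $u_r|_{\de B_1}$. With $w_r=x\cdot\nabla u_r-u_r$, the two errors on the right of \eqref{e:LS} are exactly
\[
\Delta z_r=-x\cdot\nabla w_r-(d-1)w_r\qquad\text{and}\qquad|\nabla z_r|^2-1=-w_r^2 .
\]
The function $w_r$ is harmonic and satisfies a Robin condition. Hence both errors are bounded by the $L^2$ norm of $w_r$ on an annulus, which is controlled by the drop of $W$ across that annulus. The resulting inequality telescopes over scales and gives Theorems \ref{t:main} and \ref{t:int}. Definition \ref{d:int} and Subsection \ref{ss:int} are needed only for Theorem \ref{t:int}.

\section{Notations and preliminary results}\label{s:prel}

\subsection{Notations}\label{ss:notation}
We write $\Sp:=\de B_1$ and $A:=\overline B_2\setminus B_{1/2}$, and omit surface measures from integrals. Derivatives at a free boundary are taken from the positive side. Functions on subsets of $\Sp$ are identified with their $1$-homogeneous extensions, unless they are derivatives of such functions. The symbols $\nabla$ and $\Delta$ are Euclidean, so $\Delta\varphi=\Delta_\Sp\varphi+(d-1)\varphi$ on $\Sp$ for $1$-homogeneous $\varphi$.

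Throughout, $b$ is a $1$-homogeneous minimizer with an isolated singularity and $\Gamma:=\de\{b>0\}\setminus\{0\}$. On $\Gamma$ we set
\[
\nu:=-\nabla b,\qquad H:=\nu\cdot D^2b\,\nu .
\]
Thus $\nu$ is the outer unit normal, and it is tangent to the spheres centered at $0$. The graph of a function $f$ defined on a subset of $\Gamma$ is the set $\graph(f)$ of the points
\[
\cos\big(f(x)/|x|\big)\,x+|x|\sin\big(f(x)/|x|\big)\,\nu(x).
\]
For $f\in C^1(\Gamma\cap B_{r_0})$, we call $\{0\}\cup\graph(f)$ a \emph{$C^{1,\log}$ graph} if $f(x)/|x|$ and the tangential gradient $\nabla f(x)$ tend to zero as $x\to0$, and $|\nabla f(x)-\nabla f(y)|\le C|\log|x-y||^{-\beta}$ for some $C,\beta>0$. We define \emph{$C^{1,\beta}$ graphs} in the same way, with the bound $C|x-y|^\beta$.

\subsection{Classical results}\label{ss:classical}
We use three facts about minimizers; see also the book \cite{Ve}.
\begin{enumerate}[(A)]
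\item \emph{Non-degeneracy} \cite{AC}. A minimizer $u$ is locally Lipschitz and is harmonic in $\{u>0\}$. If $x\in\overline{\{u>0\}}$ and $B_\rho(x)\subset D$, then $\sup_{B_\rho(x)}u\ge c_d\,\rho$.
\item \emph{Monotonicity} \cite{We}. Let $0\in\de\{u>0\}\cap D$. Set $w_r:=x\cdot\nabla u_r-u_r$ in $\{u_r>0\}$, and $w_r:=0$ elsewhere. For small $0<s<t$,
\[
W(u_t)-W(u_s)\ge\int_s^t\int_\Sp w_r^2\,\frac{dr}r .
\]
Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges locally uniformly. The limit is a $1$-homogeneous minimizer with Weiss energy $\lim_{r\to0}W(u_r)$.
\item \emph{Flat free boundaries are smooth} (\cite[Theorem 8.1]{AC}, \cite{KN}). There is $\eps_d>0$ with the following property. If $u$ is a minimizer in $B_1$ and $|u-x_d^+|\le\eps_d$, then in $B_{1/8}$ the set $\{u>0\}$ is the region above a smooth graph $x_d=\phi(x')$. The function $u$ is smooth up to this graph, and $|\nabla u|=1$ on it. The derivatives of order $k$ of $\phi$ and $u$ are bounded there by $C(d,k)$.
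\end{enumerate}
We also use two sets of general facts.
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item \emph{The Robin problem} (\cite{ADN}, \cite[Section 6.7]{GT}). For a smooth open set $\Omega\subset\Sp$ and smooth functions $c,h$, the map $\varphi\mapsto(-\Delta_\Sp\varphi+c\varphi,\ \de_\nu\varphi+h\varphi)$ is Fredholm of index zero from $C^{2,\alpha}(\overline\Omega)$ to $C^{0,\alpha}(\overline\Omega)\times C^{1,\alpha}(\de\Omega)$. If $w$ is harmonic in $G\cap B_{2\rho}(x)$, is smooth up to the smooth boundary $\de G\cap B_{2\rho}(x)$, and satisfies $\de_\nu w+hw=0$ there, then
\[
\|w\|_{C^2(G\cap B_\rho(x))}\le C\|w\|_{L^2(G\cap B_{2\rho}(x))}.
\]
Here $C$ depends only on $d$, $\rho$ and bounds for finitely many derivatives of $h$ and of the boundary charts.
\item \emph{Analytic maps}. An analytic map between Banach spaces whose differential at a point is an isomorphism has an analytic local inverse \cite[\S15]{De}. If $g$ is analytic near $0\in\R^n$ and $g(0)=0$, then $|g|^{1-\theta}\le C|\nabla g|$ near $0$, for some $\theta\in(0,\frac12]$ and $C>0$ \cite{Lo}.
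\end{enumerate}

\subsection{Internal variations of the cone and integrability}\label{ss:var}
Let $X$ be a smooth $0$-homogeneous vector field on $\R^d\setminus\{0\}$ equal to $\nabla b/|\nabla b|^2$ in $\{b>0\}$, so that $X\cdot\nabla b=1$ there. Set
\[
\XX:=C^{2,\alpha}(\overline\Omega),\qquad\YY:=C^{0,\alpha}(\overline\Omega)\times C^{1,\alpha}(\de\Omega),\qquad\Phi_v(x):=x-v(x)X(x).
\]
A small $v\in\XX$ has a small $C^{2,\alpha}$ extension to $\Sp$, and then $vX$ has a small Lipschitz constant on $\R^d$. So $\Phi_v$ is a $1$-homogeneous $C^{2,\alpha}$ diffeomorphism of $\R^d\setminus\{0\}$. The function in \eqref{e:chart} is $b_v=b\circ\Phi_v^{-1}$, and it does not depend on the extension. We define
\[
F(v):=W(b_v)-W(b),\qquad
M(v):=\Big(-(\Delta b_v)\circ\Phi_v\big|_{\overline\Omega}\ ,\ \tfrac12\big(1-|\nabla b_v|^2\big)\circ\Phi_v\big|_{\de\Omega}\Big).
\]

\begin{lemma}\label{l:var}
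The following hold in a neighborhood of $0\in\XX$.
\begin{enumerate}[(i)]
\item $F$ and $M$ are analytic, with values in $\R$ and $\YY$ respectively, and vanish at $0$.
\item $\|DF(v)\|_{\XX^*}\le C\|M(v)\|_\YY$.
\item $DM(0)\varphi=L\varphi:=\big(-\Delta_\Sp\varphi-(d-1)\varphi,\ \de_\nu\varphi+H\varphi\big)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{s:app}. Next we check that the functions $b_v$ fill a neighborhood of $b$. Call $Z\in C^\infty(\Sp)$ a \emph{signed extension} of $b$ if $Z=b$ on $\overline\Omega$ and $Z<0$ on $\Sp\setminus\overline\Omega$. Signed extensions exist because $\de_\nu b=-1$ on $\de\Omega$.

\begin{lemma}\label{l:onto}
Let $Z$ be a signed extension of $b$. If $Y$ is close enough to $Z$ in $C^3(\Sp)$, then $Y^+=b_v$ for some $v=v_Y\in\XX$. Moreover, $v_Y\to v_Z=0$ in $\XX$ as $Y\to Z$ in $C^3(\Sp)$. If $Y$ is smooth and depends smoothly on a parameter, so does $v_Y$.
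\end{lemma}

\begin{proof}
Choose a compact neighborhood $V\subset\Sp$ of $\overline\Omega$ on which $X\cdot\nabla Z\ge\frac12$. For $x\in V$ consider the scalar equation
\[
Y\big(x-sX(x)\big)=Z(x).
\]
When $Y=Z$ it has the root $s=0$, where the $s$-derivative of the left side is at most $-\frac12$. By the implicit function theorem, for $Y$ near $Z$ it has a unique small root $s=v(x)$. This root tends to $0$ in $C^3$ as $Y\to Z$ and depends smoothly on parameters.

Multiply $v$ by a fixed cut-off function supported in $V$ and equal to $1$ near $\overline\Omega$. Where the cut-off equals $1$ we have $Y\circ\Phi_v=Z$. On the rest of $\Sp$ we have $Z\le-c<0$, hence also $Y\circ\Phi_v<0$. Thus $Y^+\circ\Phi_v=b$ everywhere.
\end{proof}

Finally we recall the hypothesis of Theorem \ref{t:int}. A \emph{rotation field} is a function $\nabla b\cdot Qx$ with $Q$ a skew-symmetric matrix. For $\zeta\in C^{2,\alpha}(\de\Omega)$ let $T\zeta:=\de_\nu\psi+H\zeta$, where $\psi\in\XX$ is the unique function such that
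\[
\psi=\zeta\ \text{ on }\de\Omega,\qquad\int_\Omega\psi\,b=0,\qquad\Delta\psi\ \text{ is a constant multiple of $b$ on }\Omega .
\]
This Dirichlet-to-Neumann operator is symmetric and has an orthonormal basis of eigenfunctions in $L^2(\de\Omega)$.

\begin{deff}[Integrability]\label{d:int}
The cone $b$ is \emph{integrable through rotations} if every element of $\ker T$ is the trace of a rotation field, and every eigenfunction of $T$ with negative eigenvalue has zero mean on $\de\Omega$.
\end{deff}

This is \cite[Definition 2.4]{ESV}. There it is phrased for the quadratic form $2\int_{\de\Omega}\zeta\,T\zeta$, which is denoted by $\delta^2\mathcal F(0)$; see \cite[Appendix A.2]{ESV}.

\section{Proof of Theorem \ref{t:LS}}\label{s:LS}

The functions $\Delta b_v$ and $\nabla b_v$ are homogeneous, and the map $\Phi_v/|\Phi_v|\colon\overline\Omega\to\overline\Omega_v$ is $C^{2,\alpha}$-close to the identity. So $\|M(v)\|_\YY$ is bounded by a multiple of the right side of \eqref{e:LS}, and it is enough to prove
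\begin{equation}\label{e:LS2}
|F(v)|^{1-\theta}\le C\|M(v)\|_\YY\qquad\text{for small }v\in\XX .
\end{equation}

\subsection{The general case}\label{ss:general}
By (D), $L$ is Fredholm of index zero. Let $K:=\ker L$, let $P$ be the $L^2(\Omega)$-orthogonal projection onto $K$, and set
\[
N(v):=M(v)+(Pv,0).
\]
The differential $DN(0)$ is injective. Indeed, if $L\varphi=-(P\varphi,0)$, then $\varphi$ and $P\varphi$ satisfy the same Robin condition, and Green's formula gives
\[
\int_\Omega(P\varphi)^2=\int_\Omega P\varphi\,\Delta\varphi=\int_\Omega\varphi\,\Delta(P\varphi)=0 .
\]
Hence $L\varphi=0$ and $\varphi=P\varphi=0$. Since $DN(0)$ also has index zero, it is an isomorphism. By (E), $N$ has an analytic inverse near $0$. The function
\[
g(\xi):=F\big(N^{-1}(\xi,0)\big),\qquad\xi\in K,
\]
is therefore analytic near the origin of a finite dimensional space. By (E) again, $|g|^{1-\theta}\le C|\nabla g|$ near $0$ for some $\theta\in(0,\frac12]$.

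Given a small $v$, let $\xi:=Pv$, $\bar v:=N^{-1}(\xi,0)$ and $m:=\|M(v)\|_\YY\le1$. Since $N(v)-N(\bar v)=M(v)$, we have $\|v-\bar v\|_\XX\le Cm$. As $M$ is Lipschitz near $0$, it follows that $\|M\|_\YY\le Cm$ on the segment from $v$ to $\bar v$. By Lemma \ref{l:var}(ii), $\|DF\|_{\XX^*}\le Cm$ on this segment. Therefore
\[
|F(v)-g(\xi)|=|F(v)-F(\bar v)|\le Cm^2,\qquad|\nabla g(\xi)|\le C\|DF(\bar v)\|_{\XX^*}\le Cm .
\]
So $|F(v)|\le Cm^2+Cm^{1/(1-\theta)}\le Cm^{1/(1-\theta)}$, which is \eqref{e:LS2}.\qed

\subsection{The integrable case}\label{ss:int}
It suffices to show that $g$ vanishes near $0$, for then the argument above works with $\theta=\frac12$.

For small skew-symmetric $Q$, Lemma \ref{l:onto} with $Y=Z\circ e^Q$ gives $b\circ e^Q=b_{v(Q)}$, where $v(Q)$ is smooth in $Q$ and $v(0)=0$. Differentiating \eqref{e:chart} gives $Dv(0)Q=\nabla b\cdot Qx$. By rotation invariance, $F(v(Q))=0$ and $M(v(Q))=0$. Hence rotation fields belong to $K$, and $N(v(Q))=(Pv(Q),0)$, so that
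\[
g\big(Pv(Q)\big)=0 .
\]
If every element of $K$ is a rotation field, then $Q\mapsto Pv(Q)\in K$ is a submersion at $0$, and $g$ vanishes near $0$.

So let $\varphi\in K$, let $\zeta:=\varphi|_{\de\Omega}$, and choose $\tau\in\R$ such that $\varphi-\tau b$ is orthogonal to $b$ in $L^2(\Omega)$. Since $b=0$ and $\de_\nu b=-1$ on $\de\Omega$, the definition of $T$ and Green's formula give
\[
T\zeta=\de_\nu(\varphi-\tau b)+H\varphi=\tau,\qquad\int_{\de\Omega}\zeta=\int_\Omega(b\,\Delta\varphi-\varphi\,\Delta b)=0 .
\]
Expand $\zeta=\sum a_i\zeta_i$ in orthonormal eigenfunctions of $T$, with eigenvalues $\lambda_i$. Then $\lambda_ia_i=\tau\int_{\de\Omega}\zeta_i$, so by Definition \ref{d:int} we have $a_i=0$ whenever $\lambda_i<0$. Also $\sum\lambda_ia_i^2=\tau\int_{\de\Omega}\zeta=0$. Therefore $\zeta\in\ker T$, and $\zeta$ is the trace of a rotation field. Subtracting this field from $\varphi$, we reduce to the case $\zeta=0$. In that case $\tau=T\zeta=0$, and $\varphi=\varphi-\tau b=0$ by the uniqueness of $\psi$ in the definition of $T$.\qed

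\section{Proof of Theorems \ref{t:main} and \ref{t:int}}\label{s:main}

Let $u$ and $b$ be as in Theorem \ref{t:main}, and let $\theta$ be given by Theorem \ref{t:LS}. We denote by $z_r$ the $1$-homogeneous extension of $u_r|_\Sp$ and set
\[
e(r):=W(u_r)-W(b).
\]
By (B), $e$ is nonnegative and nondecreasing, and $e(r)\to0$ as $r\to0$.

\subsection{Smooth parametrization lemma}
We record the usual consequence of (C) in a convenient form.

\begin{lemma}\label{l:par}
Suppose that $r_j\to0$ and $u_{r_j}\to b$ uniformly on $\Sp$. Then, along a subsequence, there are functions $U_j\to U$ in $C^\infty(A)$ such that
\[
u_{r_j}=U_j^+\ \text{ and }\ b=U^+\ \text{ on }A,\qquad\{U=0\}=\Gamma\cap A .
\]
Moreover, $u_{r_j}$ solves \eqref{e:pde} classically in $A$, and $z_{r_j}=b_{v_j}$ with $v_j\to0$ in $\XX$.
\end{lemma}

\begin{proof}
By (B), every subsequential limit of $u_{r_j}$ is homogeneous and equals $b$ on $\Sp$. So $u_{r_j}\to b$ locally uniformly in $\R^d$. The properties required of $U_j$ and $U$ are preserved by gluing with a partition of unity. Hence it suffices to construct them near each $x\in A$, for large $j$.

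If $b(x)>0$, take the harmonic functions $U_j=u_{r_j}$. If $b$ vanishes near $x$, then by (A) so does $u_{r_j}$, in a fixed neighborhood, and we take $U_j=-1$.

If $x\in\Gamma$, then after a rotation and a rescaling (C) applies to $u_{r_j}$ in a fixed small ball around $x$. Let $U_j$ extend $u_{r_j}$ smoothly from the positive side across the graph, with bounds on all derivatives independent of $j$. On the graph, $\nabla U_j$ is the upward unit normal, and the graphs approach $x$ by the two previous cases. So $\de_dU_j\ge c>0$ in a fixed neighborhood of $x$, and $U_j^+=u_{r_j}$ in a smaller one. A subsequence converges smoothly to a function $U$ with $U^+=b$ and $\de_dU\ge c$. Thus $U$ vanishes exactly on $\Gamma$.

The boundary condition in \eqref{e:pde} holds by (C). The last claim is Lemma \ref{l:onto} with $Z=U|_\Sp$ and $Y=U_j|_\Sp$.
\end{proof}

\subsection{The estimate at one scale}

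\begin{prop}\label{p:key}
There are $\delta,C>0$ such that, if $0<r<\delta$ and $\|u_r-b\|_{L^\infty(\Sp)}<\delta$, then
\begin{equation}\label{e:key}
\sup_\Sp|w_r|+e(2r)^{1-\theta}\le C\big(e(2r)-e(r/2)\big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Otherwise there are radii $r_j$ as in Lemma \ref{l:par} for which \eqref{e:key} fails with $C=j$. So it suffices to prove \eqref{e:key} for $r=r_j$, for large $j$ in the subsequence given by that lemma, with $C$ independent of $j$. Write $w:=w_r$, $z:=z_r$ and $\eta:=(e(2r)-e(r/2))^{1/2}\le1$.

\smallskip\noindent\textbf{Step 1. The radial derivative.}
The function $w$ is harmonic in $\{u_r>0\}$, and $\nabla w=D^2u_r\,x$. On the free boundary in $A$, the outer unit normal is $n=-\nabla u_r$. Differentiating $|\nabla u_r|^2=1$ along the free boundary shows that $D^2u_r\,n=hn$, where $h:=n\cdot D^2u_r\,n$. Hence
\[
\de_nw=x\cdot D^2u_r\,n=h\,x\cdot n=-hw\qquad\text{on }\de\{u_r>0\}\cap A .
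\]
Since $U_j\to U$ smoothly and $|\nabla U|=1$ on $\{U=0\}$, the boundary charts and the coefficient $h$ satisfy smooth bounds independent of $j$. We apply (D), and then use $w_r(\rho x)=\rho\,w_{\rho r}(x)$ and (B). With $G:=\{u_r>0\}\cap\{\frac34<|x|<\frac32\}$, this gives
\begin{equation}\label{e:w}
\|w\|_{C^2(G)}^2\le C\int_Aw^2\,dx=C\int_{1/2}^2\rho^{d+1}\int_\Sp w_{\rho r}^2\,d\rho\le C\eta^2 .
\end{equation}
In particular $\sup_\Sp|w|\le C\eta$.

\smallskip\noindent\textbf{Step 2. The energy.}
Let $\de_\rho$ denote the radial derivative. On $\Sp\cap\{u_r>0\}$ we have $w=\de_\rho u_r-u_r$, $\de_\rho w=\de_\rho^2u_r$ and $\de_\rho^2u_r+(d-1)\de_\rho u_r+\Delta_\Sp u_r=0$. Therefore
\[
\Delta z=\Delta_\Sp u_r+(d-1)u_r=-\de_\rho w-(d-1)w\qquad\text{on }\Sp\cap\{z>0\}.
\]
On $\Sp\cap\de\{z>0\}$ we have $\de_\rho z=0$ and $\de_\rho u_r=w$, so
\[
|\nabla z|^2=|\nabla_\Sp u_r|^2=1-w^2 .
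\]
By Lemma \ref{l:par}, Theorem \ref{t:LS} applies to $z$. By \eqref{e:w}, it gives $|W(z)-W(b)|^{1-\theta}\le C\eta$. Since $z=u_r$ on $\Sp$, minimality implies $W(u_r)\le W(z)$, and so $e(r)^{1-\theta}\le C\eta$. Finally, $e(2r)\le e(r)+\eta^2$ and $\eta^{2-2\theta}\le\eta$. Hence $e(2r)^{1-\theta}\le C\eta$.
\end{proof}

\subsection{Conclusion of the proof}
Call a radius \emph{good} if it satisfies the hypotheses of Proposition \ref{p:key}. The good radii form an open set.

\smallskip\noindent\textbf{Step 1. Uniqueness.}
Let $r$ be good and let $\eta$ be as above. If $\eta>0$, then \eqref{e:key} and the concavity of $s\mapsto s^\theta$ give
\[
\sup_\Sp|w_r|\le C\eta\le C\,\frac{\eta^2}{e(2r)^{1-\theta}}\le C\big(e(2r)^\theta-e(r/2)^\theta\big).
\]
If $\eta=0$, then $w_r=0$ on $\Sp$ and the resulting bound still holds. For each $x\in\Sp$, the function $r\mapsto u_r(x)$ is locally Lipschitz, with derivative $w_r(x)/r$ almost everywhere. So if all radii in $(s,t]$ are good, then
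\begin{equation}\label{e:cauchy}
\|u_t-u_s\|_{L^\infty(\Sp)}\le C\int_s^t\big(e(2r)^\theta-e(r/2)^\theta\big)\frac{dr}r\le C\int_{t/2}^{2t}e(r)^\theta\,\frac{dr}r\le C_1\,e(2t)^\theta .
\end{equation}

Since $b$ is a blow-up, we can choose $t_0<\delta$ with $\|u_{t_0}-b\|_{L^\infty(\Sp)}+C_1e(2t_0)^\theta<\delta$. Then every radius in $(0,t_0]$ is good. Otherwise there would be a largest $s<t_0$ that is not good, and \eqref{e:cauchy} with $t=t_0$ would give $\|u_s-b\|_{L^\infty(\Sp)}<\delta$, a contradiction.

We may now let $s\to0$ in \eqref{e:cauchy} along the sequence that defines $b$. This gives
\begin{equation}\label{e:conv}
\|u_r-b\|_{L^\infty(\Sp)}\le C_1\,e(2r)^\theta\qquad\text{for every }r\le t_0 .
\end{equation}
Hence $b$ is the only blow-up.

\smallskip\noindent\textbf{Step 2. The rate.}
By \eqref{e:key},
\[
e(2r)^{2-2\theta}\le C\big(e(2r)-e(r/2)\big)\qquad\text{for every }r\le t_0 .
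\]
If $\theta=\frac12$, then $e(r/2)\le(1-C^{-1})e(2r)$, so $e$ decays like a power of $r$. If $\theta<\frac12$, put $\gamma:=1-2\theta$. As long as $e(r/2)>0$, the convexity of $s\mapsto s^{-\gamma}$ gives
\[
e(r/2)^{-\gamma}-e(2r)^{-\gamma}\ge\gamma\,\frac{e(2r)-e(r/2)}{e(2r)^{1+\gamma}}\ge\frac\gamma C .
\]
Summing over the radii $4^{-k}t_0$, we get $e(r)\le C|\log r|^{-1/\gamma}$ for small $r$. By \eqref{e:conv}, for small $r$ and some $\beta\in(0,1]$,
\begin{equation}\label{e:rate}
\|u_r-b\|_{L^\infty(\Sp)}\le C\omega(r),\qquad
\omega(r):=\begin{cases}|\log r|^{-\beta}&\text{if }\theta<\frac12,\\ r^\beta&\text{if }\theta=\frac12.\end{cases}
\end{equation}
The exponent can be taken to depend only on $d$ and $b$. This is clear if $\theta<\frac12$. If $\theta=\frac12$, it holds because, for large $j$, the constants in the proof of Proposition \ref{p:key} depend only on $d$ and $b$.

\smallskip\noindent\textbf{Step 3. The free boundary.}
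Lemma \ref{l:par} now applies to every sequence $r_j\to0$. Since $\de_\nu U=-1$ on $\{U=0\}=\Gamma\cap A$, the implicit function theorem shows that $\{U_j=0\}$ is the graph of a function tending to $0$ in $C^2(\Gamma\cap A)$. The sequence is arbitrary, and a small function is determined by its graph. So there are $r_0\in(0,\frac14)$ and a function $f$ on $\Gamma\cap B_{r_0}$ such that
\[
\de\{u>0\}\cap B_{r_0}=\{0\}\cup\graph(f),\qquad f_r:=\frac{f(r\,\cdot)}r\to0\ \text{ in }C^2(\Gamma\cap A)\ \text{ as }r\to0 .
\]

For $x\in\de\Omega$ and small $r$, consider the great circle arc from $x$ to the corresponding point of $\graph(f_r)$. It has length $|f_r(x)|$. One of the functions $u_r$ and $b$ vanishes on the whole arc. The other vanishes at an endpoint and, by Lemma \ref{l:par}, has slope at least $\frac12$ in absolute value along the arc. Thus $|f_r(x)|\le2\|u_r-b\|_{L^\infty(\Sp)}$. By \eqref{e:rate}, $|f_r|\le C\omega(r)$ on $\Gamma\cap A$. Interpolating between this bound and the $C^2$ bound, and decreasing $r_0$ if needed, we get
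\[
|f(x)|\le C|x|\,\omega(|x|),\qquad|\nabla f(x)|\le C\omega(|x|)^{1/2},\qquad|\nabla^2f(x)|\le C|x|^{-1}.
\]

Let $x,y\in\Gamma\cap B_{r_0}$ with $|y|\le|x|$, and put $\ell:=|x-y|$. If $\ell\ge|x|^2$, the second bound gives $|\nabla f(x)-\nabla f(y)|\le C\omega(\sqrt\ell)^{1/2}$. If $\ell<|x|^2$, we integrate the third bound along a curve in $\Gamma$ of length at most $C\ell$, and get $|\nabla f(x)-\nabla f(y)|\le C\ell/|x|\le C\sqrt\ell$. So the graph is $C^{1,\log}$ in all cases, and it is $C^{1,\beta/4}$ when $\theta=\frac12$. This proves Theorem \ref{t:main} and, after renaming $\beta$, Theorem \ref{t:int}.\qed

\appendix
\section{Proof of Lemma \ref{l:var}}\label{s:app}

\subsection{Analyticity}
Let $J_v:=D\Phi_v=I-D(vX)$. Differentiating $b_v\circ\Phi_v=b$ twice gives, on $\overline{\{b>0\}}\setminus\{0\}$,
\begin{equation}\label{e:pull}
p_v:=(\nabla b_v)\circ\Phi_v=J_v^{-T}\nabla b,\qquad(\Delta b_v)\circ\Phi_v=\tr\big(Dp_v\,J_v^{-1}\big).
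\end{equation}
The map $\Phi_v/|\Phi_v|\colon\Omega\to\Omega_v$ has Jacobian $|\Phi_v|^{-d}\det J_v$. Polar coordinates and this change of variables give
\begin{equation}\label{e:W}
\begin{aligned}
W(b_v)&=\frac1d\int_{\Omega_v}\Big(|\nabla_\Sp b_v|^2-(d-1)b_v^2+1\Big)\\
&=\frac1d\int_\Omega\Big(|p_v|^2-d\,\frac{b^2}{|\Phi_v|^2}+1\Big)\frac{\det J_v}{|\Phi_v|^d}.
\end{aligned}
\end{equation}
The restrictions of $\Phi_v$ and $J_v$ to $\overline\Omega$ are continuous affine functions of $v\in\XX$ with values in $C^{1,\alpha}$. The same is true of $DJ_v$, with values in $C^{0,\alpha}$. H\"older spaces are Banach algebras, and on $\overline\Omega$ we have $J_0=I$ and $|\Phi_0|=1$. Hence $J_v^{-1}$ and $|\Phi_v|^{-1}$ are given by convergent power series in $v$. By \eqref{e:pull} and \eqref{e:W}, $M(v)$ and the last integrand in \eqref{e:W} are polynomials in $J_v$, $J_v^{-1}$, $DJ_v$ and $|\Phi_v|^{-1}$ with smooth coefficients. The boundary component of $M$ does not involve $DJ_v$. So $F$ and $M$ are analytic. Finally, $F(0)=0$, and $M(0)=0$ because $b$ solves \eqref{e:pde}. This proves (i).

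\subsection{The first variation}
Let $z:=b_v$ and $\dot z:=\frac{d}{dt}\big|_{t=0}b_{v+t\varphi}$. Differentiating \eqref{e:chart} gives $\dot z\circ\Phi_v=\varphi\,X\cdot p_v$, so $|\dot z|\le C\|\varphi\|_\XX$ on $\overline\Omega_v$. On $\de\Omega_v$, the outer normal derivative of $z$ is $-|\nabla z|$, and the boundary moves with outer normal velocity $\dot z/|\nabla z|$. We differentiate the first integral in \eqref{e:W} and integrate by parts:
\begin{align*}
DF(v)\varphi&=\frac2d\int_{\Omega_v}\big(\nabla_\Sp z\cdot\nabla_\Sp\dot z-(d-1)z\dot z\big)+\frac1d\int_{\de\Omega_v}\big(|\nabla z|^2+1\big)\frac{\dot z}{|\nabla z|}\\
&=-\frac2d\int_{\Omega_v}\dot z\,\Delta z+\frac1d\int_{\de\Omega_v}\big(1-|\nabla z|^2\big)\frac{\dot z}{|\nabla z|}.
\end{align*}
For small $v$ we have $|\nabla z|\ge\frac12$ on $\de\Omega_v$. So $|DF(v)\varphi|\le C\|M(v)\|_\YY\|\varphi\|_\XX$, which is (ii).

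\subsection{The linearization at zero}
Let $E:=\varphi X$, so that $E\cdot\nabla b=\varphi$ and $J_{t\varphi}^{-1}=I+t\,DE+O(t^2)$. By \eqref{e:pull},
\[
\dot p:=\frac d{dt}\Big|_{t=0}p_{t\varphi}=(DE)^T\nabla b=\nabla\varphi-D^2b\,E .
\]
Since $b$ is harmonic in $\{b>0\}$,
\[
\frac d{dt}\Big|_{t=0}\tr\big(Dp_{t\varphi}\,J_{t\varphi}^{-1}\big)=\dive\dot p+\tr(D^2b\,DE)=\Delta\varphi-E\cdot\nabla\Delta b=\Delta\varphi .
\]
On $\de\Omega$ we have $X=\nabla b=-\nu$, and so
\[
\frac d{dt}\Big|_{t=0}\tfrac12\big(1-|p_{t\varphi}|^2\big)=\nu\cdot\dot p=\de_\nu\varphi+H\varphi .
\]
This proves (iii).\qed

\end{document}
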